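\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\s}[1]{\langle #1\rangle}

\title[Doubles of quivers of finite $\Delta$-type]{Doubles of quivers of finite $\Delta$-type, and seaweed Lie algebras with finitely many orbits in the nilpotent radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
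We determine all acyclic quivers whose quasi-hereditary double has only finitely many $\Delta$-filtered modules of each dimension. Equivalently, we determine when the automorphism group of every projective representation has finitely many orbits on the radical endomorphisms. The classification contains Gabriel's theorem and the theorem of Hille and R\"ohrle on parabolic subgroups of $\GL_n$ as its two extreme cases. It decides the finiteness of the number of orbits in the nilpotent radical for every seaweed subgroup of $\GL_n$, and for every connected subgroup of maximal rank, whose Levi blocks have size at least six.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let $Q$ be a finite connected quiver without oriented cycles. For $\dd\in\mathbb{N}^{Q_0}$, let $P(\dd)$ be the projective representation containing the indecomposable projective at $i$ with multiplicity $d_i$. The group $G(\dd)=\mathrm{Aut}\,P(\dd)$ acts by conjugation on $\n(\dd)=\mathrm{rad}\,\mathrm{End}\,P(\dd)$. By work of Hille and Vossieck \cite{HV}, the orbits correspond to the $\Delta$-filtered modules of $\Delta$-dimension vector $\dd$ over a quasi-hereditary quotient of the path algebra of the double of $Q$.

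For a linearly oriented quiver of type $A$, the group $G(\dd)$ is a parabolic subgroup of a general linear group, and it has a dense orbit by Richardson's theorem \cite{R2}. The other orientations give the seaweed subgroups. Jensen, Su and Yu \cite{JSY} proved that these also have a dense orbit, answering a question of Duflo and Panyushev in type $A$. Jensen and Su then treated the other classical types \cite{JS2}. They also showed that $\n(\dd)$ has a dense orbit for all $\dd$ exactly when $Q$ is Dynkin \cite{JS1}.

These results describe the general element of $\n(\dd)$. Here we consider all elements.

\begin{question}\label{question}
For which quivers $Q$ does $G(\dd)$ have finitely many orbits on $\n(\dd)$ for all $\dd$?
\end{question}

Two cases are classical. If $Q$ has no path of length two, then $\n(\dd)$ is a space of quiver representations, and by Gabriel's theorem \cite{G} the condition is that $Q$ be Dynkin. If $Q$ is linearly oriented of type $A_n$, the condition is $n\le5$, by Dlab and Ringel \cite{DR} and Hille and R\"ohrle \cite{HR}. So the answer depends on the orientation. We measure this dependence by the following weights.

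An \emph{arm} is a quiver of type $A$ with a chosen end vertex, its \emph{root}. The maximal oriented paths in a quiver of type $A$ are its \emph{pieces}. If the pieces of an arm, read from the root, have $\ell_1,\dots,\ell_r$ arrows, we define its \emph{weight} $w$ and its \emph{twisted weight} $w^*$ recursively. A single vertex has weight $1$. Otherwise, with $c=w(\ell_2,\dots,\ell_r)$,
$$
w(\ell_1,\dots,\ell_r)=\begin{cases}c+1&\ell_1=1,\\ 2c+2&\ell_1=2,\\ \infty&\ell_1\ge3,\end{cases}
\qquad
w^*(\ell_1,\dots,\ell_r)=\begin{cases}2c+1&\ell_1=1,\\ \infty&\ell_1\ge2.\end{cases}
$$

A quiver of type $D$ or $E$ is the union of three arms rooted at its branch vertex. If this vertex is a sink or a source, let $w_1,w_2,w_3$ be their weights. Otherwise, exactly one arm starts with an arrow directed differently from the other two. In that case let $w_1$ be its twisted weight, and let $w_2,w_3$ be the weights of the other two arms.

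Our main theorem answers Question \ref{question}.

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] $G(\dd)$ has finitely many orbits on $\n(\dd)$ for every $\dd$.
\item[(ii)] $G(\dd)$ has finitely many orbits on $\n(\dd)$ for some $\dd$ with all $d_i\ge6$.
\item[(iii)] One of the following holds.
\begin{itemize}
\item[(1)] $Q$ is of type $A$ and every piece has length at most $2$.
\item[(2)] $Q$ is of type $A$ and exactly one piece has length $\ell\ge3$. The weights $c,c'$ of the arms attached to the two ends of this piece satisfy
$$\ell=3\ \text{ and }\ (c-1)(c'-1)\le3,\qquad\text{or}\qquad \ell=4\ \text{ and }\ cc'\le2.$$
\item[(3)] $Q$ is of type $D$ or $E$, and $\dfrac1{w_1}+\dfrac1{w_2}+\dfrac1{w_3}>1$.
\end{itemize}
\end{itemize}
\end{theorem}

A connected closed subgroup $H\subseteq\GL(V)$ containing a maximal torus has a Levi factor $\prod_i\GL(D_i)$, where $V=\bigoplus_iD_i$. Its unipotent radical defines a partial order on the blocks $D_i$. Let $Q(H)$ be the Hasse quiver of this order.

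\begin{theorem}\label{groups}
If every component of $Q(H)$ satisfies {\rm(iii)}, then the unipotent radical of $H$ is a finite union of $H$-conjugacy classes. The converse holds if $\dim D_i\ge6$ for all $i$.
\end{theorem}

The proof cuts $Q$ at sinks and sources, as in \cite{JSY}, where the summands of an exceptional module are glued according to certain total orders. We show that, for an arm of finite weight $w$, all indecomposables meeting the root are totally ordered, and that there are $w$ of them. The arm can therefore be replaced by a flag with $w$ steps. At a branch vertex which is neither a sink nor a source, the three flags lie on a cokernel of the endomorphism, and this produces the twisted weight. These reductions use the method of vector space categories of Nazarova and Roiter \cite{NR}.

The closest earlier classification is that of Br\"ustle and Hille \cite{BH}; see also \cite{HV2,GHR}. It concerns a parabolic subgroup of $\GL_n$ acting on the unipotent radical of a larger one, and it covers a single linear piece with flags at its ends. We quote one case of it, Theorem \ref{BH} below, and prove the other cases we need directly. We do not separate tame from wild quivers. Nor do we decide finiteness for all vectors $\dd$ with small entries, or for seaweeds in exceptional Lie algebras.

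Section \ref{s:prelim} fixes notation. Section \ref{s:gluing} treats gluing and arms, Section \ref{s:linear} linear pieces, and Section \ref{s:branch} branch vertices. Theorem \ref{main} is proved in Section \ref{s:proof}. Sections \ref{s:seaweed} and \ref{s:other} give the applications to subgroups of $\GL(V)$ and to orthogonal and symplectic seaweeds.

\section{Radical endomorphisms and flags}\label{s:prelim}

\subsection{The category of radical endomorphisms}
By a \emph{small family} we mean an infinite set of orbits for a vector $\dd$ with all $d_i\le6$.

\begin{lemma}\label{dynkin}
If $Q$ is not Dynkin, then it has a small family.
\end{lemma}
\begin{proof}
The quotient $\n(\dd)/\n(\dd)^2$ is the space of representations of $Q^{\mathrm{op}}$ of dimension vector $\dd$, on which $G(\dd)$ acts by base change. The quiver contains a Euclidean subquiver. Its minimal imaginary root has entries at most $6$ and carries infinitely many isomorphism classes.
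\end{proof}

From now on $Q$ is a tree. Write $i\le j$ if there is a path from $i$ to $j$. Let $\C(Q)$ be the following category. An object is a finite-dimensional space $V=\bigoplus_{i\in Q_0}D_i$ with an endomorphism $x$ such that $xD_j\subseteq\bigoplus_{i<j}D_i$. A morphism is a linear map $g$ which commutes with $x$ and sends $D_j$ into $\bigoplus_{i\le j}D_i$. The isomorphism classes with $\dim D_i=d_i$ are the $G(\dd)$-orbits in $\n(\dd)$. An object is \emph{thin} if all $d_i\le1$.

Each $D_i$ is a functor, through the diagonal blocks of morphisms, and so is restriction to a connected subquiver. For a vertex $v$, the space $V_{\le v}=\bigoplus_{i\le v}D_i$ is an $x$-stable subspace of $V$, and $V_{\ge v}=\bigoplus_{i\ge v}D_i$ is a quotient on which $x$ acts. This gives two more functors,
$$T_v=V_{\le v}/xV_{\le v},\qquad K_v=\ker(x\colon V_{\ge v}\to V_{\ge v}).$$
Transposition is a duality between $\C(Q)$ and $\C(Q^{\mathrm{op}})$ which exchanges $T_v$ and $K_v$.

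By setting some $D_i$ equal to zero, we may cut off an end of $Q$, or shorten a path by deleting a vertex with exactly one incoming and one outgoing arrow. The category of the smaller quiver is a full subcategory of $\C(Q)$.

For $i_1<\dots<i_r$, let $\s{i_1\dots i_r}$ be the thin object with basis $e_{i_a}\in D_{i_a}$, where $xe_{i_a}=e_{i_{a-1}}$ for $a>1$ and $xe_{i_1}=0$.

\subsection{Reductions}
All categories below consist of finite-dimensional linear algebra data and have the Krull--Schmidt property. All functors are $k$-linear and send objects of bounded dimension to objects of bounded dimension. A category is \emph{orbit finite} if it has finitely many isomorphism classes in each dimension.

A \emph{reduction} is a full and dense functor $\Phi$ which sends only finitely many indecomposables to zero. It gives a bijection between the other indecomposables and the indecomposables of the target, up to isomorphism. Indeed, for $X$ indecomposable, $\mathrm{End}\,\Phi X$ is a quotient of a local ring. If $Y$ is also indecomposable, mutually inverse maps between nonzero objects $\Phi X$ and $\Phi Y$ lift to maps whose composites are not nilpotent, and hence are invertible. So if the target is orbit finite, or has finitely many indecomposables, the same holds for the source.

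Given categories $\A_i$ with functors $F_i$ to vector spaces, their \emph{fibre product} consists of objects $M_i\in\A_i$ together with identifications of all $F_iM_i$ with one space. Reductions of the $\A_i$ which are compatible with the $F_i$ induce a reduction of fibre products, because morphisms can be lifted componentwise. The same applies to the category of triples $(M_1,M_2,F_2M_2\to F_1M_1)$.

\subsection{Flags}
A \emph{$c$-flag} in a space $W$ is a filtration $W=W^1\supseteq\dots\supseteq W^{c+1}=0$, with equalities allowed. The category $\Fl_c$ of spaces with a $c$-flag has $c$ indecomposables $k_1,\dots,k_c$, all of dimension one. There is a nonzero map $k_a\to k_b$ exactly when $a\le b$.

\begin{lemma}\label{split}
Let $W=W_1\oplus\dots\oplus W_r$, and let $N$ be the group of maps $1+u$ with $uW_i\subseteq\bigoplus_{j>i}W_j$. Every flag in $W$ is $N$-conjugate to a direct sum of flags in the $W_i$.
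\end{lemma}
\begin{proof}
Some basis is adapted both to the flag and to the filtration by the spaces $\bigoplus_{j\ge i}W_j$. The group $N$ is transitive on the splittings of this filtration.
\end{proof}

The next lemma is well known; see \cite{G,MWZ}.

\begin{lemma}\label{triple}
The category of spaces with a $w_1$-flag, a $w_2$-flag and a $w_3$-flag is orbit finite if $\sum1/w_i>1$. Otherwise it has infinitely many isomorphism classes in some dimension at most $6$.
\end{lemma}
\begin{proof}
In the first case the objects are representations of a Dynkin quiver. In the second case it suffices to consider $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Take flags with equal steps in dimension $n=3,4,6$ respectively. The product of the three flag varieties has dimension $n^2>\dim\mathrm{PGL}_n$.
\end{proof}

\section{Gluing and the weight of an arm}\label{s:gluing}

Suppose that $v$ is a sink or a source, and that $Q$ is a union of subtrees any two of which meet only in $v$. Every path lies in one of these subtrees. Hence $\C(Q)$ is the fibre product of their categories with respect to $D_v$. This is the gluing of \cite[Section 4]{JSY}. We also need to cut $Q$ along an arrow.

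\begin{lemma}\label{cut}
Let $b\to j$ be an arrow, and let $Q'\ni b$ and $Q''\ni j$ be the components left by deleting it. There is a dense functor from $\C(Q)$ to the category of triples
$$(M',M'',\partial),\qquad M'\in\C(Q'),\quad M''\in\C(Q''),\quad \partial\colon K_jM''\to T_bM'.$$
If $j$ is a sink, this functor is a reduction.
\end{lemma}
\begin{proof}
An object of $\C(Q)$ consists of its restrictions $M',M''$ and an arbitrary linear map $y\colon V_{\ge j}\to V_{\le b}$. Let $\partial$ be the map induced by $y$. Every $\partial$ arises in this way.

A morphism between objects with maps $y_1,y_2$ consists of morphisms $g',g''$ of the restrictions and a linear map $h\colon V_{\ge j}\to V_{\le b}$ such that
$$g'y_1-y_2g''=xh-hx.$$
This implies $g'\partial_1=\partial_2g''$, so we have a functor. If $j$ is a sink, then $x$ is zero on $V_{\ge j}=D_j$, and a solution $h$ exists whenever $g'\partial_1=\partial_2g''$. The functor is then full. It sends no nonzero object to zero.
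\end{proof}

\begin{definition}
Let $\A$ have finitely many indecomposables. A functor $F$ from $\A$ to vector spaces is a \emph{chain of length $c$} if the indecomposables on which it is nonzero can be listed as $X_1,\dots,X_c$ so that $\dim FX_a=1$, and some morphism $g\colon X_a\to X_b$ has $Fg\neq0$ exactly when $a\le b$.
\end{definition}

A chain lifts to a reduction $\A\to\Fl_c$. The $a$-th subspace of $FM$ is the sum of the images of the maps $Fg$, for $g\colon X_a\to M$. The lifted functor sends $X_a$ to $k_a$, so it is full and dense.

Let $\Lc_\ell(c,c')$ be the category of objects of $\C(1\to2\to\dots\to\ell+1)$ equipped with a $c$-flag in $D_1$ and a $c'$-flag in $D_{\ell+1}$.

\begin{lemma}\label{arrow}
On $\Lc_1(c,1)$, the functor $D_2$ is a chain of length $c+1$, and $T_2$ is a chain of length $2c+1$. Dually, on $\Lc_1(1,c)$, the functors $D_1$ and $K_1$ are chains of these lengths.
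\end{lemma}
\begin{proof}
Choose a basis of $D_1$ adapted to the flag and to $xD_2$. This shows that the indecomposables of $\Lc_1(c,1)$ are $\s{1}_a$, $\s{12}_a$ and $\s{2}$, where the index means that $D_1=k_a$. Consider the morphisms
$$\s{12}_1\to\dots\to\s{12}_c\to\s{2}\to\s{1}_1\to\dots\to\s{1}_c$$
sending generator to generator. All are nonzero on $T_2$, and the first $c$ are nonzero on $D_2$.

No morphism in the opposite direction is nonzero on $T_2$ or $D_2$. For a morphism $\s{12}_b\to\s{12}_a$ or $\s{1}_b\to\s{1}_a$ with $a<b$, this holds because it must vanish on $D_1$. A morphism from $\s{2}$ or $\s{1}_b$ to $\s{12}_a$ has image in $\ker x=\mathrm{im}\,x$. Finally, every morphism $\s{1}_b\to\s{2}$ is zero.
\end{proof}

\begin{proposition}\label{arm}
Let $R$ be an arm with root $v$ and finite weight $w$.
\begin{itemize}
\item[(1)] $\C(R)$ has finitely many indecomposables, and they are thin.
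\item[(2)] $D_v$ is a chain of length $w$.
\item[(3)] Suppose that $\ell_1=1$. If $v$ is a sink, then $T_v$ is a chain of length $w^*$. If $v$ is a source, then $K_v$ is a chain of length $w^*$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on the number of arrows, the case of a single vertex being clear. By duality assume that the first arrow is $b\to v$. Put $R'=R\setminus\{v\}$ and $c=w(\ell_2,\dots,\ell_r)$.

If $\ell_1=1$, then $b$ is a source, and $T_b=D_b$ is a chain of length $m=c$ on $\C(R')$. If $\ell_1=2$, then $T_b$ is a chain of length $m=2c+1$, by (3) for $R'$. In both cases Lemma \ref{cut} gives a reduction
$$\C(R)\longrightarrow\Lc_1(m,1),\qquad M\longmapsto(\partial\colon D_v\to T_b).$$
It identifies $D_v$ with $D_2$. When $\ell_1=1$, it also identifies $T_v$ with $T_2$. Lemma \ref{arrow} now gives (2) and (3).

The indecomposables sent to zero belong to $\C(R')$, so they are thin. Each indecomposable of $\Lc_1(m,1)$ lifts to an object built from at most one indecomposable of $\C(R')$ and a space $D_v$ of dimension at most one. This proves (1).
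\end{proof}

Thus an arm of finite weight $w$, attached at a sink or a source $v$, can be replaced by a $w$-flag in $D_v$. A flagged space of dimension $n$ lifts to a sum of $n$ thin objects. So small families lift as well.

For arms of infinite weight, the total order fails in the following way.

\begin{definition}
A \emph{fork} for a functor $F$ is a pair of thin objects $X,Y$ with $\dim FX=\dim FY=1$, such that $F$ kills all morphisms $X\to Y$ and $Y\to X$.
\end{definition}

Every automorphism of $X\oplus Y$ then preserves both lines $FX$ and $FY$.

\begin{lemma}\label{fork}
Let $R$ be an arm with root $v$. If $w=\infty$, then $D_v$ has a fork. If $w^*=\infty$, then $T_v$ has a fork when $v$ is a sink, and $K_v$ has a fork when $v$ is a source.
\end{lemma}
\begin{proof}
Suppose that $w=\infty$. Choose a piece of length at least $3$, shorten it to length $3$, and cut off the arm beyond it. By duality assume that this piece is $1\to2\to3\to4$, with $1$ nearer to the root.

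Then $\s{12},\s{134}$ is a fork for $D_1$. A morphism $\s{12}\to\s{134}$ sends $e_2$ into $ke_1$, and hence kills $e_1=xe_2$. A morphism $\s{134}\to\s{12}$ kills $e_1=x^2e_4$. Now shorten each piece between $1$ and $v$ to one arrow, and extend both objects by identity maps along these arrows. The result is a fork for $D_v$.

Suppose that $w^*=\infty$, and by duality that $v$ is a sink. If $\ell_1\ge2$, we may assume that $R$ is $1\to2\to3=v$. Then $\s{12},\s{3}$ is a fork for $T_3$: there is no nonzero morphism $\s{12}\to\s{3}$, and a morphism $\s{3}\to\s{12}$ has image in $\mathrm{im}\,x$. If $\ell_1=1$, with first arrow $b\to v$, then $R\setminus\{v\}$ has infinite weight. Take a fork for $D_b$ and put $D_v=0$.
\end{proof}

\section{Linear pieces with flags}\label{s:linear}

Objects of $\Lc_\ell(c,c')$ correspond to orbits of a parabolic subgroup $P'$ on the nilradical $\mathfrak u$ of a parabolic subalgebra with $\ell+1$ blocks. The group $P'$ is obtained by dividing the first block into $c$ parts and the last block into $c'$ parts. The following proposition is therefore part of the classification in \cite{BH}, supplemented by a bound on dimensions.

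\begin{proposition}\label{linear}
Let $\ell\ge3$. The category $\Lc_\ell(c,c')$ is orbit finite if $\ell=3$ and $(c-1)(c'-1)\le3$, or if $\ell=4$ and $cc'\le2$. In all other cases it has a small family.
\end{proposition}

Finiteness for $\ell=4$ follows by duality from the next statement. It is the case of the tuple $(2,1,1,1,1)$ in \cite{BH}.

\begin{theorem}[Br\"ustle--Hille]\label{BH}
Let $P\subseteq\GL(V)$ be a parabolic subgroup with at most five blocks. Let $P'\subseteq P$ be a parabolic subgroup obtained by dividing the first block into at most two parts. Then $P'$ has finitely many orbits on the nilradical of $\mathrm{Lie}\,P$.
\end{theorem}

We prove the remaining assertions of Proposition \ref{linear}.

\subsection{The infinite cases}
By shortening and duality, it suffices to treat the five cases in the table below. The second column lists the block sizes of $P'$, with bars separating the spaces $D_i$. Grade $V$ by giving degrees $0,1,2,\dots$ to consecutive groups of basis vectors, whose sizes are in the third column. Let $P'_0\subseteq P'$ be the subgroup preserving degrees, and let $\mathfrak u_1\subseteq\mathfrak u$ consist of the maps lowering degrees by one.
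$$
\begin{array}{c|c|c|c|c}
 &\text{blocks}&\text{grading}&\dim\mathfrak u_1&\dim P'_0\\ \hline
\Lc_3(3,3)&(1,1,1\,|\,2\,|\,2\,|\,1,1,1)&(3,4,3)&12+12&6+12+6\\
\Lc_3(5,2)&(1,1,1,1,1\,|\,3\,|\,3\,|\,2,2)&(5,6,4)&30+24&15+27+12\\
\Lc_4(2,2)&(1,1\,|\,1\,|\,1\,|\,1\,|\,1,1)&(2,3,2)&6+6&3+6+3\\
\Lc_4(3,1)&(1,1,1\,|\,2\,|\,2\,|\,2\,|\,2)&(3,4,3,1)&12+12+2&6+12+7+1\\
\Lc_5(1,1)&(1\,|\,1\,|\,1\,|\,1\,|\,1\,|\,1)&(1,2,2,1)&2+4+2&1+3+3+1
\end{array}
$$
In each row $\dim\mathfrak u_1=\dim P'_0$. Since scalars act trivially, $P'_0$ has infinitely many orbits on $\mathfrak u_1$.

We pass to $P'$-orbits by the tangent space argument of Richardson \cite{R1}. Let $\mathfrak p'$ and $\mathfrak p'_0$ be the Lie algebras of the two groups, and let $x\in\mathfrak u_1$. The stabiliser of $x$ is open in its centraliser in $\mathfrak p'$, so the tangent space to $P'x$ at $x$ is $[\mathfrak p',x]$. Comparing degrees gives
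$$[\mathfrak p',x]\cap\mathfrak u_1=[\mathfrak p'_0,x].$$
Hence every $P'_0$-orbit in $P'x\cap\mathfrak u_1$ is open in this intersection, and there are finitely many of them. It follows that $P'$ has infinitely many orbits on $\mathfrak u$. In each row all $\dim D_i\le5$.

\subsection{Indecomposables for four vertices}
Let $E$ be the thin object for $1\to2\to3\to4$ with
$$xe_4=e_3,\qquad xe_3=xe_2=e_1,\qquad xe_1=0.$$
The diagrams below use three kinds of morphisms between the objects $\s{I}$: the inclusion obtained by adding a new largest element to $I$, the projection obtained by removing the smallest element, and the map obtained by replacing an element $j\in I$ by $j-1\notin I$. They also use the inclusions $\s{12}\to E$ and $\s{134}\to E$, the projections $E\to\s{34}$ and $E\to\s{2}$, and the map $E\to\s{124}$ which sends $e_3$ to $e_2$ and fixes the other basis vectors.

\begin{lemma}[cf. \cite{DR,HR}]\label{sixteen}
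Every object of $\C(1\to2\to3\to4)$ is a direct sum of copies of $E$ and of the fifteen objects $\s{I}$.
\end{lemma}
\begin{proof}
By the proof of Proposition \ref{arm}, the indecomposables for $1\to2\to3$ are the seven objects $\s{I}$. The morphisms
$$\s{123}\to\s{23}\to\s{13}\to\{\s{3},\s{12}\}\to\s{2}\to\s{1}$$
are nonzero on $T_3$. By Lemma \ref{cut}, we must classify maps $\partial\colon D_4\to T_3M'$.

By Lemma \ref{split}, we may assume that the image of $\partial$ splits according to the six layers displayed. In the layer $\{\s{3},\s{12}\}$, we have a subspace of a direct sum of two spaces. After a base change in each of them, it is spanned by basis vectors and by sums of one basis vector from each, with no basis vector used twice. Such a sum gives the object with $xe_4=e_3+e_2$, $xe_3=0$ and $xe_2=e_1$, which is isomorphic to $E$. All other summands have the form $\s{I}$.
\end{proof}

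The object $E$ is indecomposable, since $\s{3},\s{12}$ is a fork for $T_3$. We shall use repeatedly that an endomorphism of $\bigoplus X\otimes U_X$, where the $X$ are pairwise non-isomorphic indecomposables, is invertible if its diagonal blocks are.

\subsection{The finite cases with $\ell=3$}
Assume that $(c-1)(c'-1)\le3$. Fix $M=\bigoplus X\otimes U_X$, where $X$ runs through the sixteen objects of Lemma \ref{sixteen}. We show that $\mathrm{Aut}\,M$ has finitely many orbits on pairs consisting of a $c$-flag in $D_1$ and a $c'$-flag in $D_4$.

The following morphisms are nonzero on $D_1$ and on $D_4$ respectively:
$$\s{1}\to\s{14}\to\s{13}\to\Big[\{\s{12},\s{134}\}\to E\to\s{124}\Big]\to\s{123}\to\s{1234},$$
$$\s{1234}\to\s{234}\to\Big[\s{134}\to E\to\{\s{34},\s{124}\}\Big]\to\s{24}\to\s{14}\to\s{4}.$$
Regard each bracket as one layer, and each object outside it as a layer by itself. In the first line, a composite between different layers factors through $\s{1}$, $\s{13}$ or $\s{123}$, so it vanishes on $D_4$. In the second line, such a composite factors through $\s{234}$, $\s{24}$ or $\s{4}$, so it vanishes on $D_1$. We may therefore apply Lemma \ref{split} to each flag without moving the other.

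The flagged object is now a direct sum of isotypic parts $X\otimes U_X$ and of one part involving only
$$\s{124},\quad E,\quad\s{134},\quad\s{34},\quad\s{12}.$$
An isotypic part amounts to at most two flags in $U_X$, which gives finitely many possibilities. So assume that $M$ involves only these five objects. Then
$$D_4=U_{134}\oplus U_E\oplus U_{124}\oplus U_{34},\qquad D_1=U_{12}\oplus U_{134}\oplus U_E\oplus U_{124}.$$
Consider the diagram
\begin{equation}\label{core}
U_{124}\longrightarrow D_4\longrightarrow D_1\longrightarrow U_{134},
\end{equation}
where each map is the identity on common summands and zero on the others. The composite of the three maps is zero.

As representations of a linear quiver with four vertices, the five objects above give the intervals $[1,3]$, $[2,3]$, $[2,4]$, $[2,2]$ and $[3,3]$. The morphisms between distinct intervals in this list are generated by
$$[3,3]\to[2,3],\quad[2,4]\to[2,3],\quad[2,3]\to[1,3],\quad[2,3]\to[2,2].$$
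On $D_1$ and $D_4$, these are induced by $\s{12}\to E$, $\s{134}\to E$, $E\to\s{124}$ and $E\to\s{34}$. So every automorphism of \eqref{core} acts on $D_1$ and $D_4$ as some automorphism of $M$ does.

The diagram \eqref{core} with its two flags is a module over an algebra $\Lambda$, given by a tree with $c+c'+2$ vertices and one zero relation. It remains to show that $\Lambda$ is representation-finite. An algebra whose quiver is a tree has a preprojective component \cite{BL}. By Bongartz's theorem \cite{Bo}, it is therefore representation-finite if its Tits form is positive on all nonzero nonnegative vectors.

Let $u,z,y,v$ be the coordinates at the four vertices of \eqref{core}, in this order. The Tits form of $\Lambda$ is
$$u^2+z^2+y^2+v^2-uz-zy-yv+uv+\sum_{a=1}^{c-1}(y_a^2-y_ay_{a+1})+\sum_{a=1}^{c'-1}(z_a^2-z_az_{a+1}),$$
where $y_c=y$ and $z_{c'}=z$. It is positive definite on the subspace $y=z=0$. For fixed $y,z$, the two sums have real minima $-\frac{c-1}{2c}y^2$ and $-\frac{c'-1}{2c'}z^2$. The terms involving $u$ or $v$ have minimum $-\frac13(y^2-yz+z^2)$. So the minimum of the form is
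$$\frac16\Big(\big(1+\tfrac3c\big)y^2-4yz+\big(1+\tfrac3{c'}\big)z^2\Big).$$
This is positive definite when $(c+3)(c'+3)>4cc'$, that is, when $(c-1)(c'-1)<4$. The proof of Proposition \ref{linear} is complete.

\section{Quivers with a branch vertex}\label{s:branch}

One quiver of type $D_5$ needs a separate argument.

\begin{lemma}\label{D5}
Let $Q$ consist of the path $1\to2\to3\to4$ and an arrow $2\to5$. Then $\C(Q)$ is orbit finite.
\end{lemma}
\begin{proof}
Apply Lemma \ref{cut} to the arrow $2\to5$. By Lemma \ref{sixteen}, it suffices to show that $\mathrm{Aut}\,M'$ has finitely many orbits on the subspaces of $T_2M'$, for each $M'\in\C(1\to2\to3\to4)$.

The functor $T_2$ vanishes on $\s{3}$, $\s{4}$ and $\s{34}$. It has dimension one on the other thirteen indecomposables, and it is nonzero on each morphism in the diagram
$$
\begin{array}{ccccccccc}
\s{12}&\to&E&\to&\s{124}&\to&\s{123}&\to&\s{1234}\\
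&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
&&\s{2}&\to&\s{24}&\to&\s{23}&\to&\s{234}\\
&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
&&\s{1}&\to&\s{14}&\to&\s{13}&\to&\s{134}.
\end{array}
$$
Fix a decomposition of $M'$. The rows define a $3$-flag in $T_2M'$, and the columns define a $5$-flag. A linear automorphism preserving both flags has components only from a position to positions weakly below it and weakly to its right. Using composites in the diagram, we can lift it to an automorphism of $M'$. A subspace is a $2$-flag, so the claim follows from Lemma \ref{triple} for $(2,3,5)$.
\end{proof}

\begin{proposition}\label{branch}
Let $Q$ be of type $D$ or $E$. If $\sum1/w_i>1$, then $\C(Q)$ is orbit finite. Otherwise it has a small family.
\end{proposition}
\begin{proof}
Let $b$ be the branch vertex and let $R_1,R_2,R_3$ be the arms. We construct categories $\A_i$ with functors $F_i$, and a dense functor $\Psi$ from $\C(Q)$ to their fibre product, with the following property.
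\begin{itemize}
\item[$(*)$] If $w_i$ is finite, then $F_i$ is a chain of length $w_i$ and the indecomposables of $\A_i$ are thin. If $w_i=\infty$, then $F_i$ has a fork.
\end{itemize}

(1) If $b$ is a sink or a source, take $\A_i=\C(R_i)$ and $F_i=D_b$. Gluing shows that restriction is an equivalence $\Psi$. Property $(*)$ follows from Proposition \ref{arm} and Lemma \ref{fork}.

(2) Otherwise, by duality, assume that $b$ is a sink of $R_1$, and that $R_2,R_3$ start with arrows $b\to j_2$ and $b\to j_3$. Put $\A_1=\C(R_1)$ and $F_1=T_b$. For $i=2,3$, let $\A_i$ be the category of triples
$$(N,W,\partial),\qquad N\in\C(R_i\setminus\{b\}),\quad\partial\colon K_{j_i}N\to W,$$
where $W$ is a vector space, and put $F_i=W$. A triple is called thin if $N$ is thin. Applying Lemma \ref{cut} to both arrows gives the dense functor $\Psi$. It is a reduction if $j_2$ and $j_3$ are sinks.

For $i=1$, property $(*)$ follows from Proposition \ref{arm} and Lemma \ref{fork}. Let $i=2$ or $3$. Let $R_i$ have pieces of lengths $\ell_1,\dots,\ell_r$, and put $c=w(\ell_2,\dots,\ell_r)$.

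Suppose that $w_i$ is finite. If $\ell_1=1$, then $K_{j_i}=D_{j_i}$ is a chain of length $c$. If $\ell_1=2$, then $K_{j_i}$ is a chain of length $2c+1$. In both cases the length is $w_i-1$. So $\A_i$ reduces to $\Lc_1(1,w_i-1)$, and $F_i$ is a chain of length $w_i$ by Lemma \ref{arrow}. Thinness follows as in Proposition \ref{arm}.

Suppose that $w_i=\infty$. Consider the arm $R_i\setminus\{b\}$ with root $j_i$. If $\ell_1=1$, it has infinite weight and $K_{j_i}=D_{j_i}$. If $\ell_1\ge2$, it has infinite twisted weight and its root is a source. In both cases $K_{j_i}$ has a fork by Lemma \ref{fork}. Taking $\partial$ to be the identity gives a fork for $F_i$. This proves $(*)$.

(3) Suppose that $\sum1/w_i\le1$. If all $w_i$ are finite, Lemma \ref{triple} gives infinitely many non-isomorphic triples of flags in dimension at most $6$. By $(*)$ and the density of $\Psi$, they lift to a small family.

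If some $w_i$ is infinite, cut the other two arms down to one arrow each. Their weights become $2$ or $3$, so each of them can prescribe an arbitrary line in a plane. Take the plane $F_iX\oplus F_iY$, where $X,Y$ is a fork. The cross-ratio of $F_iX$, $F_iY$ and the two further lines is an isomorphism invariant. This gives a small family.

(4) Suppose that $\sum1/w_i>1$. Since every $w_i\ge2$, all $w_i$ are finite. If $\Psi$ is a reduction, then $\C(Q)$ reduces to the category in Lemma \ref{triple}, so it is orbit finite.

In the remaining case we are in (2), and we may assume that the first piece of $R_2$ has length $2$. Then $w_1$ is odd and at least $3$, while $w_2$ is even and at least $4$. The inequality forces $(w_1,w_2,w_3)=(3,4,2)$. So $Q$ is the quiver of Lemma \ref{D5}.
\end{proof}

\section{Proof of the classification}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
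Clearly (i) implies (ii). A small family gives infinitely many orbits for every $\dd$ with all $d_i\ge6$: add a summand on which $x=0$, and use the Krull--Schmidt theorem. So it suffices to show that $\C(Q)$ is orbit finite when (iii) holds, and that there is a small family when (iii) fails.

By Lemma \ref{dynkin} and Proposition \ref{branch}, we may assume that $Q$ is of type $A$. Call a piece long if it has length at least $3$.

If there is no long piece, then $Q$ is an arm of finite weight, and Proposition \ref{arm} applies.

If there is exactly one long piece, the arms attached to it have finite weights $c,c'$. Gluing and Proposition \ref{arm} give a reduction $\C(Q)\to\Lc_\ell(c,c')$, along which small families lift. Proposition \ref{linear} gives the result.

If there are at least two long pieces, choose a sink or source $v$ separating two of them. Then $Q$ is the union of two arms of infinite weight rooted at $v$. By Lemma \ref{fork}, each has a fork for $D_v$. Glue the direct sums of these two forks along an isomorphism of planes. We obtain four distinguished lines in $D_v$. Their cross-ratio is an isomorphism invariant and takes infinitely many values, so there is a small family.
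\end{proof}

\begin{example}
If all pieces of an arm have length one, its weight is its number of vertices. So for quivers without paths of length two, (iii) is Gabriel's condition.

The two quivers of type $D_5$
$$
\begin{array}{ccccccc}1&\to&2&\to&3&\to&4\\&&\downarrow\\&&5\end{array}
\qquad\qquad
\begin{array}{ccccccc}1&\to&2&\to&3&\to&4\\&&&&\downarrow\\&&&&5\end{array}
$$
have weights $(3,4,2)$ and $(\infty,2,2)$. The first satisfies (i) and the second does not. By \cite{JS1}, both have a dense orbit for every $\dd$.
\end{example}

\begin{remark}
The number $6$ in (ii) cannot be lowered. For the quiver $\widetilde E_8$ with alternating orientation, the vector $(5,\dots,5)$ dominates no positive imaginary root. It therefore carries finitely many orbits.
\end{remark}

\section{Seaweed Lie algebras in $\mathrm{gl}(V)$ and subgroups of maximal rank}\label{s:seaweed}

\begin{proof}[Proof of Theorem \ref{groups}]
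The group $H$ is generated by a maximal torus and the root subgroups of a closed set of roots. So it is the group of invertible maps $g$ with $gD_j\subseteq\bigoplus_{i\le j}D_i$, for a partial order on the blocks. Its unipotent radical is $1+\n$, where $\n$ consists of the maps $x$ with $xD_j\subseteq\bigoplus_{i<j}D_i$.

The action of $H$ on $\n$ is a product over the components of $Q(H)$. For a component which is a tree, the orbits are the isomorphism classes in the category of Section \ref{s:prelim}, and Theorem \ref{main} applies. For any other component, $\n/\n^2$ is a space of representations of a quiver which is not Dynkin. The proof of Lemma \ref{dynkin} then gives infinitely many orbits when all blocks have size at least $6$.
\end{proof}

For a seaweed subgroup $H$, the components of $Q(H)$ are of type $A$; see \cite[Section 8]{JSY}. The nilpotency class of $\n$ is the greatest length of a piece.

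\begin{corollary}\label{seaweed}
Let $H\subseteq\GL(V)$ be a seaweed subgroup, and let $\n$ be the Lie algebra of its unipotent radical.
\begin{itemize}
\item[(1)] If $\n$ has class at most $2$, then $H$ has finitely many orbits on $\n$.
\item[(2)] If $\n$ has class at least $5$, then $H$ has infinitely many orbits on $\n$.
\item[(3)] If all Levi blocks have size at least $6$, then $H$ has finitely many orbits on $\n$ exactly when each component of $Q(H)$ satisfies condition {\rm(1)} or {\rm(2)} of Theorem \ref{main}.
\end{itemize}
\end{corollary}
\begin{proof}
Parts (1) and (3) are cases of Theorem \ref{groups}. Part (2) needs no assumption on block sizes, because the family found in $\Lc_5(1,1)$ is thin.
\end{proof}

\begin{example}
The running example of \cite{JSY} has quiver $1\leftarrow2\to3\to4\leftarrow5$, with pieces of lengths $(1,2,1)$. So it has finitely many orbits for all block sizes. The sequences of lengths $(1,3,2)$, $(1,3,1,1,1)$ and $(4,1)$ also give finitely many orbits. The sequences $(3,3)$, $(1,1,3,1,1)$, $(1,3,1,2)$ and $(1,4,1)$ give infinitely many when all blocks have size at least $6$.
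\end{example}

\section{Remarks on seaweed Lie algebras of other types}\label{s:other}

Assume that $\mathrm{char}\,k\ne2$, and let $H\subseteq\GL(V)$ be as in Theorem \ref{groups}. Let $\sigma$ be an order-reversing involution of the set of blocks. Suppose that $V$ has a nondegenerate symmetric or alternating form for which $D_i$ and $D_j$ are orthogonal unless $j=\sigma(i)$. Let $H^\sigma$ be the group of isometries in $H$, and let $\n^\sigma$ be the space of skew elements of $\n$. This setting includes the orthogonal and symplectic seaweeds which stabilise two isotropic flags, spanned respectively by initial and by final segments of a Witt basis.

\begin{proposition}
If every component of $Q(H)$ satisfies condition {\rm(iii)} of Theorem \ref{main}, then $H^\sigma$ has finitely many orbits on $\n^\sigma$. The converse holds if $\dim D_i\ge12$ for all $i$.
\end{proposition}
\begin{proof}
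The Lie algebra $\mathfrak h$ of $H$ is the direct sum of its self-adjoint part and its skew part $\mathfrak h^\sigma=\mathrm{Lie}\,H^\sigma$. Hence $[\mathfrak h,x]\cap\n^\sigma=[\mathfrak h^\sigma,x]$ for $x\in\n^\sigma$. By the tangent space argument of Section \ref{s:linear}, each $H$-orbit meets $\n^\sigma$ in finitely many $H^\sigma$-orbits. This proves the first assertion.

For the converse, take a small family $M_\lambda$ supported on a component which does not satisfy (iii). Define $M_\lambda^*$ by $D_i(M_\lambda^*)=D_{\sigma(i)}(M_\lambda)^*$, with endomorphism $-x^{t}$. The endomorphism of $M_\lambda\oplus M_\lambda^*$ is skew for the hyperbolic form, and each block has dimension at most $12$. After adding an orthogonal summand on which $x=0$, we can identify the underlying space with $V$ by an isometry preserving the blocks. By the Krull--Schmidt theorem, the resulting elements of $\n^\sigma$ lie in infinitely many $H$-orbits, and hence in infinitely many $H^\sigma$-orbits.
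\end{proof}

\end{document}
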